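# TOTALLY RAMIFIED GALOIS EXTENSIONS WITH SMALL DISCRIMINANT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a local field with residue field $\mathbb F_q$ of characteristic $p\ge5$. We ask how small the discriminant of a totally ramified Galois extension of $K$ of large degree can be. If $q$ is a square, we prove that the lower limit of the discriminant exponent divided by the degree is $1+(\sqrt q-1)^{-2}$. If $q$ is not a square, we determine this limit up to a small explicit error, provided that $q\ge61$. For $K=\mathbb Q_p$ it is $1+2p^{-1}+5p^{-2}+O(p^{-3})$. Both the lower bounds and the constructions come from the Taylor expansion of a solution of a Frobenius-linear equation.

## Introduction

Let $K$ be a local field, of either characteristic, with residue field $\mathbb F_q$ of characteristic $p$. For a finite separable extension $L/K$, let $d(L/K)$ be the valuation of its discriminant. We put

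$$\delta(K):=\liminf_{[L:K]\to\infty}\frac{d(L/K)}{[L:K]},$$

where $L$ runs through the *totally ramified Galois* extensions of $K$. Without the Galois condition the limit would be $1$, because of tame extensions. A totally and tamely ramified Galois extension has degree at most $q-1$, so $\delta(K)$ is a measure of wild ramification.

This is a local counterpart of the constants studied by Martinet [15] for number fields and by Ihara [9] for curves. The most familiar infinite extensions say nothing about it: by Sen [16] and Wintenberger [19], the ratio $d(L/K)/[L:K]$ is unbounded in every totally ramified $p$-adic Lie tower. Extensions whose wild ramification has bounded depth were studied by Hajir and Maire [8], mainly over number fields. We know of no field $K$ for which $\delta(K)$ had been computed. Our first result is the following (cf. section (6.1)).

**Theorem 1.** *Suppose that $p\ge5$ and that $q$ is a square. Then*

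$$\delta(K)=1+\frac1{(\sqrt q-1)^2}.$$

For the other residue fields the answer has a different shape. We distinguish three cases, always with $p\geq5$ and with $r>1$ a power of $p$. In each case we define numbers $\lambda^-\le\lambda^+$.

| case | $q$ | $\lambda^-$ | $\lambda^+-\lambda^-$ |
|---|---|---|---|
| (a) | $r^2$ | $\dfrac{r+1}{r-1}$ | $0$ |
| (b) | $pr^2$ | $1+\dfrac1r+\dfrac3q$ | $\dfrac1{q-1}\Bigl(\dfrac2r+\dfrac4q\Bigr)$ |
| (c) | $p\ge61$ | $2+\dfrac3p$ | $\dfrac{56}{p(p-1)}$ |

**Theorem 2.** *In cases (b) and (c) we have*

$$1+\frac{\lambda^-}{q-1}\le\delta(K)\le1+\frac{\lambda^+}{q-1}.$$

*In particular, $\delta(\mathbb Q_p)=1+2p^{-1}+5p^{-2}+O(p^{-3})$.*

The *depth* of a Galois extension with group $G$ is the supremum of the $v$ for which the upper ramification group $G^v$ is non-trivial. Theorems 1 and 2 are deduced from a statement about $p$-extensions in characteristic $p$ (cf. sections (4.4) and (5.5)).

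**Theorem 3.** *In each of the three cases, every infinite totally ramified Galois pro-$p$ extension of $\mathbb F_q((t))$ has depth at least $\lambda^-$, and there is one of depth at most $\lambda^+$.*

A totally ramified Galois $p$-extension of $\mathbb F_q((t))$ comes from a cover of $\mathbb P^1$ that is étale over $\mathbb A^1$; see Katz [10]. If a rational point of $\mathbb A^1$ splits completely in these covers, the Drinfeld–Vlăduţ bound [6] gives the lower bound $(\sqrt q+1)/(\sqrt q-1)$ for the depth. In general there need not be such a point, and our argument does not count points. It recovers the same bound for all extensions when $q$ is a square. It gives a larger one in cases (b) and (c).

The method is as follows. Write $z=1/t$. A unipotent representation of the Galois group is described by an equation $F(y)=y\,A(z)$, where $F$ is a Frobenius map and $A$ is a polynomial. The depth can be read off from the radius of convergence of $y(z+\varepsilon)$, and this series is an explicit infinite product in the Frobenius twists of $A$. A bound on the depth therefore forces certain coefficients of the product to vanish. Their leading terms give the following relations (cf. section (3.4)).

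**Theorem 4.** *Let $G$ be the group of a totally ramified Galois pro-$p$ extension of $\mathbb F_q((t))$ of finite depth $u$. Let $I\subset\mathbb F_p[[G]]$ be the augmentation ideal, and let $n\ge2$. Then $\mathbb F_q\otimes\mathbb F_p[[G]]/I^n$ has a filtration, stable under the Frobenius $\varphi$ of $\mathbb F_q$, whose graded algebra $S$ has the following properties.*

*There is an invertible $\bar A\in1+zS[z]$ such that $S$ is generated by the $\varphi$-conjugates of the coefficients of $\theta:=\bar A'\bar A^{-1}$. If $d_0\ge0$ and $0\le d_1,\dots,d_s<p$ are integers with*

$$1+d_0+d_1p^{-1}+\dots+d_sp^{-s}>u,$$

*then the coefficient of $z_0^{d_0}\cdots z_s^{d_s}$ in*

$$\operatorname{Ad}\bigl((\varphi^{-s}\bar A)(z_s)\bigr)\cdots\operatorname{Ad}\bigl((\varphi^{-1}\bar A)(z_1)\bigr)\,\theta(z_0)$$

*is zero.*

The closest earlier result is Abrashkin's description [1] of the ramification filtration modulo $p$-th commutators, and the shape of our relations is taken from his. Theorem 4 gives less information, since it records only leading terms and only necessary conditions. But it holds in every nilpotency class, which is what the exact value in Theorem 1 requires.

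The link between ramification and radii of convergence is familiar from $p$-adic differential equations; see [11]. Our constructions are torsors obtained from Lang's theorem [12]. In case (a) the equations are of the kind that define Drinfeld's coverings of modular curves [5]. Bounded ramification for torsion points of Drinfeld modules was observed by Taguchi [18], and is used to build towers of curves in [2]. In case (c) the Galois group is shown to be infinite by the Golod–Shafarevich inequality [7].

We do not obtain the exact value of $\delta(K)$ when $q$ is not a square. For $q=p$ with $5\le p\le59$ we prove only the lower bound, and we make no claim for $p=2,3$.

The paper is organized as follows. Section 1 reduces the problem to one about depth, and lists the results that we quote. Section 2 treats Taylor expansions. Theorem 4 is proved in Section 3. In Section 4 we show that below $\lambda^-$ the relations of Theorem 4 define a finite-dimensional Lie algebra, which gives the lower bounds. Section 5 contains the constructions, and in Section 6 we pass to arbitrary local fields.

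## 1 Depth and discriminants

**(1.1)** We number ramification groups as in [17], Chap. IV. We write $u(L/K)$ for the depth of a Galois extension. For a finite totally ramified Galois extension with group $G$ we have

$$\frac{d(L/K)}{[L:K]}=\int_{-1}^\infty\Bigl(1-\frac1{|G^v|}\Bigr)\,dv. \tag{1.1.1}$$

Let $\nu(K)$ be the infimum of the depths of the infinite totally ramified Galois extensions of $K$.

**(1.2) Lemma:** *We have $\delta(K)=1+\nu(K)$.*

*Proof:* The inequality $\le$ follows by applying (1.1.1) to the finite layers of an infinite extension.

Conversely, suppose that $\delta(K)<c<1+u$ with $u>0$. There are extensions of arbitrarily large degree for which (1.1.1) is at most $c$. For these we have $(1+u)(1-1/|G^u|)\le c$, so $|G^u|$ is bounded. Passing to the fixed fields of the groups $G^u$, we find infinitely many finite totally ramified Galois extensions of depth at most $u$.

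Arrange all such extensions in a tree, the parent of $M\ne K$ being the fixed field of its last non-trivial ramification group. This group has order at most $q$. There are only finitely many extensions of bounded degree and discriminant, so each vertex has finitely many children. The union of an infinite branch is an infinite extension of depth at most $u$. ∎

**(1.3)** Let $K\subset K'\subset L$, with $L/K$ totally ramified and Galois, and with $K'/K$ its maximal tame subextension. Then $e=[K':K]$ divides $q-1$. For $v>0$ we have $\operatorname{Gal}(L/K)^v=\operatorname{Gal}(L/K')^{ev}$. Hence, if $L\neq K'$,

$$u(L/K')=e\cdot u(L/K). \tag{1.3.1}$$

**(1.4)** We shall use three known theorems.

1. (Deligne [3]) If $K_1$ and $K_2$ are local fields with isomorphic residue fields, then their absolute Galois groups satisfy $G_{K_1}/G_{K_1}^1\cong G_{K_2}/G_{K_2}^1$, compatibly with the upper ramification filtrations.

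2. (Lazard [13], Appendice A3; see also [4], Chaps. 11 and 12) Let $G$ be a finitely generated pro-$p$ group, and let $I\subset\mathbb F_p[[G]]$ be the augmentation ideal. If $\dim\mathbb F_p[[G]]/I^n$ is bounded by a polynomial in $n$, then $G$ is a $p$-adic Lie group.

3. (Sen [16] in characteristic $0$, Wintenberger in characteristic $p$; see [19], 1.2) If the group $G$ of a totally ramified Galois extension of a local field is a $p$-adic Lie group, then every $G^v$ is open. In particular, if the depth is finite then $G$ is finite.

## 2 Taylor expansions

**(2.1)** In Sections 2 to 5 we take $K=\mathbb F_q((t))$ and $z=1/t$. Let $\tau\colon K\to K[[\varepsilon]]$ be the continuous $\mathbb F_q$-homomorphism with $\tau(z)=z+\varepsilon$. For a finite separable extension $L/K$, it extends uniquely to a homomorphism $\tau\colon L\to L[[\varepsilon]]$ with $\tau(x)\equiv x \bmod\varepsilon$. For $x\in K$ the series $\tau(x)$ converges for $|\varepsilon|<|z|$.

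**(2.2) Lemma:** *Let $L/K$ be a finite totally ramified Galois extension of depth $u>0$, and let $0<\rho<|z|$. Then $\tau(x)$ converges on the disc $|\varepsilon|\le\rho$ for all $x\in L$ if and only if $\rho<|z|^{1-u}$.*

*Proof:* Let $G$ be the Galois group and $\pi$ a uniformizer of $L$. As $L=K[\pi]$, it suffices to consider $x=\pi$. Write $t=\beta(\pi)$ with $\beta\in\mathbb F_q[[X]]$. The zeros of $\beta(\pi+X)-t$ in the open unit disc are the elements $\sigma\pi-\pi$ for $\sigma\in G$, and they are simple.

Let $l$ be the last break in the lower numbering. Then $\rho_0:=\min_{\sigma\ne1}|\sigma\pi-\pi|$ equals $|\pi|^{l+1}$. The element $\beta'(\pi)$ generates the different, whose exponent is $\sum_{i=0}^l(|G_i|-1)$. Since $\sum_{i=0}^l|G_i|=|G|(1+u)$, we get

$$\rho_1:=|\beta'(\pi)|\,\rho_0=|t|^{1+u}.$$

By the Newton polygon, $X\mapsto\beta(\pi+X)-t$ is an analytic isomorphism from the disc $|X|<\rho_0$ onto the disc $|Y|<\rho_1$. Let $\xi(Y)$ be its inverse. The uniqueness in (2.1) gives $\tau(\pi)=\pi+\xi(\tau(t)-t)$. The substitution $Y=\tau(t)-t$ identifies the disc $|\varepsilon|\le\rho$ with the disc $|Y|\le\rho|t|^2$.

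It remains to show that $\xi$ does not converge on the closed disc $|Y|\le\rho_1$. If it did, its supremum norm there would be $\rho_0$. Over an algebraic closure, $\xi$ would then take the value $\sigma\pi-\pi$ for some $\sigma\ne1$, say at $Y_0$. This gives $Y_0=\beta(\sigma\pi)-t=0$, contradicting $\xi(0)=0$. ∎

**(2.3)** Let $\mathbb F_Q\subset\mathbb F_q$ be a subfield and $R$ a finite-dimensional associative $\mathbb F_Q$-algebra. For a commutative $\mathbb F_Q$-algebra $B$, let $F$ be the endomorphism of $R\otimes B$ that is the identity on $R$ and the $Q$-th power map on $B$. We also let $\tau$ act on the second factor; it commutes with $F$.

Suppose that $y\in(R\otimes L)^\times$ satisfies $F(y)=yA$ with $A\in(R\otimes\mathbb F_q[z])^\times$. Put

$$g:=y^{-1}\tau(y),\qquad P_N:=A\,F(A)\cdots F^{N-1}(A).$$

Then $g=A\,F(g)\,\tau(A)^{-1}$. As $g\equiv1\bmod\varepsilon$, iteration gives

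$$g\equiv P_N\,\tau(P_N)^{-1}\mod\varepsilon^{Q^N}. \tag{2.3.1}$$

In particular, $g=\sum_m g_m\varepsilon^m$ with $g_m\in R\otimes\mathbb F_q[z]$.

## 3 Relations in the graded group algebra

In this section $L/K$ is a totally ramified Galois pro-$p$ extension of finite depth $u$, with group $G\neq1$. The field $K$ has only finitely many cyclic extensions of degree $p$ and depth at most $u$, so $G$ is finitely generated.

**(3.1)** Fix $n\ge2$. Let $R=\mathbb F_p[[G]]/I^n$, with radical $\mathfrak m$. We use (2.3) with $Q=p$, and we write $\varphi$ for $F$.

The homomorphism $G\to1+\mathfrak m$ factors through the group of a finite subextension $M/K$. By the additive form of Hilbert 90 and induction on the powers of $\mathfrak m$, there is an element $y\in1+\mathfrak m\otimes M$ with $\sigma(y)=\sigma^{-1}\cdot y$ for all $\sigma\in G$. Then $A:=y^{-1}\varphi(y)$ lies in $1+\mathfrak m\otimes K$.

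Replacing $y$ by $yw$ with $w\in1+\mathfrak m\otimes K$ replaces $A$ by $w^{-1}A\varphi(w)$. We have

$$K=(\varphi-1)K+\mathbb F_q+\sum_{j>0,\ p\nmid j}\mathbb F_qz^j.$$

By another induction on the powers of $\mathfrak m$ we may therefore assume that

$$A=\sum_{j\ge0}A_jz^j\in R_q[z],\qquad A_j=0\ \text{ if } j>0 \text{ and } p\mid j, \tag{3.1.1}$$

where $R_q:=R\otimes\mathbb F_q$.

**(3.2)** Put $W_0=R_q$. For $j\ge1$, let $W_j$ be the $\mathbb F_q$-span of the products

$$\varphi^{i_1}(A_{j_1})\cdots\varphi^{i_m}(A_{j_m})\qquad\text{with } j_1,\dots,j_m\ge1\ \text{ and }\ j_1+\dots+j_m\ge j.$$

These spaces are $\varphi$-stable, and $W_j=0$ for large $j$.

**(3.3) Lemma:** *We have $W_1=\mathfrak m\otimes\mathbb F_q$.*

*Proof:* As $W_1$ is closed under multiplication, it suffices to show that it maps onto $(\mathfrak m/\mathfrak m^2)\otimes\mathbb F_q$. Its image is $\varphi$-stable, hence defined over $\mathbb F_p$. If the image is a proper subspace, it is killed by a non-zero linear form $\chi\colon\mathfrak m/\mathfrak m^2\to\mathbb F_p$.

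The element $x=\chi(y-1)\in M$ then satisfies $x^p-x=\chi(A_0-1)\in\mathbb F_q$. Since $M/K$ is totally ramified, $x\in\mathbb F_q$. On the other hand $\sigma(x)=x-\chi(\sigma-1)$, and the elements $\sigma-1$ span $\mathfrak m/\mathfrak m^2$. This is a contradiction. ∎

It follows that $W_iW_j\subset W_{i+j}$ for all $i,j\geq 0$, and that $A_0\in1+W_1$. Let $S=\bigoplus_jW_j/W_{j+1}$, and let $\bar A_j$ be the class of $A_j$ in degree $j$. Put

$$\bar A=\sum_j\bar A_jz^j,\qquad\theta=\bar A'\bar A^{-1}=\sum_j\theta_jz^j.$$

Thus $\bar A_0=1$, and $\theta_j$ has degree $j+1$. We let $\varphi$ act on polynomials over $S$ through their coefficients. It is an automorphism of $S$ of finite order.

**(3.4) Theorem:** *The algebra $S$ is generated by the elements $\varphi^i(\theta_j)$. Let $d_0\ge0$ and $0\le d_1,\dots,d_s<p$ be integers with*

$$\gamma:=1+\sum_{i=0}^sd_ip^{-i}>u.$$

*Then the coefficient of $z_0^{d_0}\cdots z_s^{d_s}$ in*

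$$\operatorname{Ad}\bigl((\varphi^{-s}\bar A)(z_s)\bigr)\cdots\operatorname{Ad}\bigl((\varphi^{-1}\bar A)(z_1)\bigr)\,\theta(z_0) \tag{3.4.1}$$

*is zero.*

*Proof:* By construction $S$ is generated by the $\varphi^i(\bar A_j)$. The first assertion follows by induction on $j$ from $\bar A'=\theta\bar A$ and (3.1.1).

By (2.2) the series $g=y^{-1}\tau(y)$ converges for $|\varepsilon|<|z|^{1-u}$. As $\gamma>u$, we have $\deg_zg_{p^N}<(\gamma-1)p^N$ for all large $N$. So if $b=\sum_id_ip^{N-i}$, the coefficient of $z^b\varepsilon^{p^N}$ in $g$ vanishes for large $N$.

By (2.3.1) this coefficient can be computed in

$$A\,\varphi(A)\cdots\varphi^N(A)\cdot\varphi^N(\tau(A)^{-1})\cdots\varphi(\tau(A)^{-1})\,\tau(A)^{-1}.$$

In both $A$ and $\tau(A)^{-1}$, the coefficient of a monomial in $z$ and $\varepsilon$ of total degree $j$ lies in $W_j$. Expand the product. Suppose that in a given term the two factors with index $i$ together contribute the monomial $(z^{b_i}\varepsilon^{m_i})^{p^i}$. The coefficient of this term lies in $W_w$ with $w=\sum_i(b_i+m_i)$. The terms that concern us satisfy

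$$\sum_{i=0}^Nm_ip^i=p^N,\qquad\sum_{i=0}^Nb_ip^i=b.$$

The first equation gives $\sum m_i\ge1$, with equality only if $m_N=1$. The second gives $\sum b_i\ge\sum d_i$, with equality only if $b_{N-i}=d_i$ for $i\le s$ and the other $b_i$ vanish. Indeed, if $b_i\ge p$ for some $i<N$, carrying lowers the sum.

So our coefficient lies in $W_w$ for $w=1+\sum d_i$, and modulo $W_{w+1}$ only this one choice of the $b_i$ and $m_i$ contributes. The coefficient of $\varepsilon$ in $A\,\tau(A)^{-1}$ is $-A'A^{-1}$. Hence the class of our coefficient in degree $w$ is obtained by applying $-\varphi^N$ to the stated coefficient of (3.4.1). ∎

This proves Theorem 4.

**(3.5)** For $x\in S$, the polynomial $\eta=\operatorname{Ad}(\bar A(z))x$ satisfies

$$\eta(0)=x,\qquad\eta'=[\theta,\eta]. \tag{3.5.1}$$

These equations determine the coefficients of $\eta$ in degrees less than $p$.

**(3.6) Proposition:** *Suppose that $u<3$. Let $\mathfrak g_n\subset S$ be the Lie algebra over $\mathbb F_q$ generated by the $\varphi^i(\theta_j)$. If $\dim\mathfrak g_n$ is bounded independently of $n$, then $G$ is finite.*

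*Proof:* Taking $s=0$ in (3.4), we get $\theta_j=0$ for $j\ge2$. So $S$ is generated by elements of degrees $1$ and $2$. Any product of $n$ of them vanishes, because $\mathfrak m^n=0$. The algebra $S$ is a quotient of the enveloping algebra of $\mathfrak g_n$, and $\mathfrak g_n$ is spanned by homogeneous elements of positive degree. By Poincaré–Birkhoff–Witt,

$$\dim R=\dim S\le(2n+1)^{\dim\mathfrak g_n}.$$

Now apply (2) and (3) of (1.4). ∎

## 4 The lower bounds

The Lie algebras in this section are defined over a field of characteristic $p\ge5$. The first lemma concerns the Serre relations of type $A_1^{(1)}$. Its proof uses two commuting derivations, as in Levendorskiĭ's presentation of Yangians [14]. We give the details because central elements can occur in characteristic $p$.

**(4.1) Lemma:** *Let $\mathfrak s$ be a Lie algebra generated by elements $x,y$ with*

$$(\operatorname{ad}x)^3y=(\operatorname{ad}y)^3x=0,\qquad\bigl((\operatorname{ad}x)^2(\operatorname{ad}y)^2\bigr)^sx=0.$$

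*Then $\dim\mathfrak s$ is bounded in terms of $s$.*

*Proof:* Put $h=[x,y]$ and $D=\operatorname{ad}h$. Define

$$x_i=D^ix,\qquad y_i=(-D)^iy,\qquad h_{ij}=[x_i,y_j].$$

Then $Dh_{ij}=h_{i+1,j}-h_{i,j+1}$. The first two relations say that $[x_0,x_1]=[y_0,y_1]=0$. Until the last step we use only these two, so every formula has a mirror image in which $x$ and $y$ are exchanged. Note that

$$[x_i,x_k]=0\quad\Longrightarrow\quad[h_{ij},x_k]=[h_{kj},x_i]. \tag{4.1.1}$$

From $Dh=0$ we get $h_{10}=h_{01}$; call this element $h'$. By (4.1.1) and its mirror image, $[h',x]=x_2$ and $[h',y]=-y_2$. We compute $Dh'$ in two ways:

$$Dh'=h_{20}-h_{11}=h_{11}-h_{02},\qquad Dh'=-[h',[x,y]]=h_{02}-h_{20}.$$

Hence $3Dh'=0$. So $D'=\operatorname{ad}h'$ commutes with $D$, and $D'x_i=x_{i+2}$.

Consider the linear map from polynomials in $X,Y$ to $\mathfrak s$ given by $X^iY^j\mapsto[x_i,x_j]$. Applying $D$ and $D'$, we see that its kernel is stable under multiplication by $X+Y$ and $X^2+Y^2$, hence by all symmetric polynomials. The kernel contains $1$ and $X$, so it is everything. Thus the $x_i$ commute with each other, and so do the $y_i$.

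Next we claim that

$$[h_{ij},x]=x_{m+1},\qquad[h_{ij},y]=-y_{m+1}\qquad\text{whenever } i+j=m. \tag{4.1.2}$$

We know this for $m\le1$. Let $m\ge2$, and assume it for $m-1$. For $i+j=m-1$ we find

$$h_{i+1,j}-h_{i,j+1}=-[h_{ij},[x,y]]=h_{0m}-h_{m0}=:\Delta.$$

By (4.1.1) we have $[h_{m0},x]=Dx_m=x_{m+1}$ and $[h_{m-1,1},x]=D'x_{m-1}=x_{m+1}$. So $\Delta$ commutes with $x$, and by symmetry with $y$. Hence all $h_{ij}$ with $i+j=m$ act in the same way on $x$ and on $y$. This proves (4.1.2).

It follows that the $x_i$, $y_j$ and $h_{ij}$ span $\mathfrak s$. Moreover $(\operatorname{ad}y)^2x_i=-y_{i+1}$ and $(\operatorname{ad}x)^2y_j=-x_{j+1}$. The third relation therefore says that $x_{2s}=0$. Then $x_i=y_{i+1}=0$ for all $i\ge2s$. ∎

**(4.2) Lemma:** *Let $f\ge3$ be odd. Let $\mathfrak s$ be a Lie algebra generated by elements $g_j$, for $j\in\mathbb Z/f\mathbb Z$, such that $[g_i,g_j]=0$ unless $i-j=\pm1$. Put $c_j=[g_{j-1},g_j]$, and suppose that for all $j$*

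$$[g_{j-1},c_j]=[g_{j-2},c_j]=(\operatorname{ad}g_j)^3c_j=0.$$

*Then $\dim\mathfrak s\le5f$.*

*Proof:* Let $\mathfrak s_j$ be generated by $x=g_{j-1}$ and $y=g_j$, and let $\mathfrak d_j$ be its derived algebra. Put $x_i=(\operatorname{ad}y)^ix$. Then $x_4=0$ and $[x_0,x_1]=0$. Applying $\operatorname{ad}y$ repeatedly gives

$$[x_0,x_2]=0,\qquad[x_0,x_3]=-[x_1,x_2],\qquad[x_1,x_3]=0.$$

So $[x_0,x_3]$ commutes with $x$ and $y$. Hence $\mathfrak d_j$ is spanned by $x_1,x_2,x_3$ and $[x_0,x_3]$.

The element $c_j$ commutes with every generator other than $g_j$. Only $g_{j+1}$ needs a comment. For $f=3$ it equals $g_{j-2}$, and for $f\ge5$ we have $[g_{j+1},c_j]=-[g_{j-1},c_{j+1}]=0$. In particular $c_{j+1}$ centralizes $\mathfrak s_j$.

Let $Z$ be the span of the elements $(\operatorname{ad}g_{j-1})^mc_{j-1}$. As $c_j$ commutes with $g_{j-1}$ and $c_{j-1}$, it centralizes $Z$. By induction on $m$, so does $g_j$. Thus $Z$ is an $\mathfrak s_j$-module killed by $g_j$, and hence by $\mathfrak d_j$. So $c_{j-1}$ centralizes $\mathfrak d_j$.

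Now let $g$ be a generator other than $g_{j-1}$ and $g_j$. It commutes with $c_j$. Its brackets with $g_{j-1}$ and $g_j$ lie in $\{0,\pm c_{j-1},\pm c_{j+1}\}$, so they centralize $\mathfrak d_j$. By induction on the length of a bracket, $g$ centralizes $\mathfrak d_j$. Therefore the $g_j$ and the $\mathfrak d_j$ together span $\mathfrak s$. ∎

**(4.3) Lemma:** *Let $\mathfrak s$ be a Lie algebra generated by $a$ and $b$. Put $w_3=[a,b]$, $w_4=[a,w_3]$ and $w_5=[a,w_4]$. If $w_5=-2[b,w_3]$ and $[b,w_4]=0$, then $\dim\mathfrak s\le6$.*

*Proof:* We have $[a,w_5]=-2[b,w_4]=0$. Put $w_7=[b,w_5]$. The Jacobi identity gives

$$[w_3,w_4]=[a,[b,w_4]]-[b,w_5]=-w_7.$$

Applying $\operatorname{ad}a$ to the two expressions for $w_7$, we get $[a,w_7]=[w_3,w_5]=-[w_3,w_5]$. So $[a,w_7]=[w_3,w_5]=0$. Applying $\operatorname{ad}a$ once more gives $[w_4,w_5]=0$. Finally,

$$[b,w_7]=-[[b,w_3],w_4]=\tfrac12[w_5,w_4]=0.$$

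Hence $\mathfrak s$ is spanned by $a,b,w_3,w_4,w_5,w_7$. ∎

**(4.4) Theorem:** *Let $p\geq5$. A totally ramified Galois pro-$p$ extension of $K$ of depth $u<\lambda^-$ is finite. For $q=p$ this holds with $\lambda^-=2+3/p$ for every $p\ge5$.*

*Proof:* We verify the hypothesis of (3.6).

In cases (a) and (b) we have $u<2$. By (3.4) with $s=0$, the polynomial $\theta$ is a constant $e$. Put $e_i=\varphi^i(e)$. By (3.4) and (3.5.1), for every $i$ we have

$$(\operatorname{ad}e_{i-s})^{d_s}\cdots(\operatorname{ad}e_{i-1})^{d_1}e_i=0\qquad\text{if}\quad1+\sum_{m=1}^sd_mp^{-m}>u, \tag{4.4.1}$$

where $0\le d_m<p$. Write $r=p^k$. For $0<m<k$ we have $1+p^{-m}\geq1+5/r>\lambda^-$, so $[e_i,e_{i-m}]=0$.

*Case (a).* The index of $e_i$ runs through $\mathbb Z/2k\mathbb Z$. So $\mathfrak g_n$ is a sum of $k$ mutually commuting subalgebras, each generated by a pair $x=e_i$, $y=e_{i-k}$. As $3/r>2/(r-1)$, (4.4.1) gives $(\operatorname{ad}y)^3x=(\operatorname{ad}x)^3y=0$. Since $u<1+2/(r-1)$, there is an integer $s$, independent of $n$, with

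$$1+2(r^{-1}+r^{-2}+\dots+r^{-2s})>u.$$

Then (4.4.1) gives the third relation of (4.1), and that lemma bounds $\dim\mathfrak g_n$.

*Case (b).* The index runs through $\mathbb Z/f\mathbb Z$ with $f=2k+1$. Put $g_j=e_{jk}$. Then $g_i$ and $g_j$ commute unless $i-j=\pm1$. The numbers

$$1+\frac2r,\qquad1+\frac1r+\frac1{r^2},\qquad1+\frac1r+\frac3q$$

all exceed $u$. The corresponding relations (4.4.1) are the three relations of (4.2).

*The case $q=p$.* Here $u<3$, so $\theta=a+bz$. Write $\operatorname{Ad}(\bar A(z))b=\sum\eta_jz^j$. With the notation of (4.3), equation (3.5.1) gives

$$\eta_1=w_3,\qquad2\eta_2=w_4,\qquad3\eta_3=\tfrac12w_5+[b,w_3],\qquad4\eta_4=[a,\eta_3]+\tfrac12[b,w_4].$$

Apply (3.4) with $(d_0,d_1)=(1,3)$ and $(1,4)$. We get $\eta_3=\eta_4=0$, so (4.3) applies. ∎

## 5 Extensions of small depth

**(5.1)** Let $R=\bigoplus_{j\ge0}R_j$ be a graded $\mathbb F_q$-algebra, with $R_0=\mathbb F_q$ and all $R_j$ finite-dimensional. Put $R_+=\bigoplus_{j>0}R_j$. Let $A=\sum_jA_jz^j$ be a unit of $R[z]$ with $A_0=1$ and $A_j\in R_j$. We use the notation of (2.3) with $Q=q$.

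For $\mu>0$, let $\mathcal D_\mu$ be the set of series $\sum g_m\varepsilon^m$ with $g_m\in R[z]$ and $\deg_zg_m\le\mu m$ for all $m$. It is a ring. Finally, put $K_0=\mathbb F_q((t^{q-1}))\subset K$.

**(5.2) Proposition:** *Suppose that*

1. *$R$ is infinite-dimensional;*
2. *the elements $A(c)-1$, for $c\in\mathbb F_q$, span $R_+/R_+^2$;*
3. *$P_N\,\tau(P_N)^{-1}\in\mathcal D_\mu$ for all $N$.*

*Then $K$ has an infinite totally ramified Galois pro-$p$ extension of depth at most $1+\mu$ that is Galois over $K_0$.*

*Proof:* Put $R(n)=R/R_{>n}$, and let $U_n$ be the connected unipotent group $1+R(n)_+$ over $\mathbb F_q$. By Lang's theorem, the equation $F(y)=yA(z)$ defines a finite étale $U_n(\mathbb F_q)$-torsor over $\mathbb A^1$. Choose solutions $y$ that are compatible for varying $n$. Their coordinates generate Galois extensions $E_n$ of $\mathbb F_q(z)$. The Galois group acts on $y$ by left multiplication, through a subgroup $\Gamma_n\subset U_n(\mathbb F_q)$.

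At a place above $z=c\in\mathbb F_q$, where $y$ has residue $\bar y$, the Frobenius element is $\bar yA(c)\bar y^{-1}$. It is congruent to $A(c)$ modulo $R_+^2$. By (2), the $\mathbb F_q$-span of $\Gamma_n$ is all of $R(n)$. By (1), $|\Gamma_n|$ tends to infinity.

The place $z=0$ splits completely, as $A(0)=1$. If the inertia group at $\infty$ were a proper subgroup of the $p$-group $\Gamma_n$, it would lie in a normal subgroup of index $p$. This would give an everywhere unramified extension of $\mathbb F_q(z)$ of degree $p$ in which $z=0$ splits, which is impossible. So $L_n:=E_nK$ is totally ramified over $K$, of degree $|\Gamma_n|$.

By (3) and (2.3.1), the series $\tau(y)=yg$ converges for $|\varepsilon|<|z|^{-\mu}$. The same then holds for $\tau(x)$, for every $x\in L_n$. By (2.2), $u(L_n/K)\le1+\mu$.

For $c\in\mathbb F_q^\times$, let $\alpha_c$ be the automorphism of $R$ that multiplies $R_j$ by $c^j$. Then $A(cz)=\alpha_c(A(z))$. So if $\iota$ extends the automorphism $z\mapsto cz$ of $K$ to a separable closure, then $\alpha_c^{-1}(\iota y)$ is again a solution of our equation. Hence $\iota(L_n)=L_n$, and $L_n/K_0$ is Galois. The union of the $L_n$ has the required properties. ∎

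We shall check condition (3) by means of the identity

$$PB\,\tau(PB)^{-1}=\operatorname{Ad}(P)\bigl(B\,\tau(B)^{-1}\bigr)\cdot P\,\tau(P)^{-1}, \tag{5.2.1}$$

which holds for any units $P$ and $B$ of $R[z]$.

**(5.3) Cases (a) and (b).** In both cases we take an algebra $R$ with generators $a$ and $b$, of degrees $1$ and $r$, and we put

$$A=\exp(za)\exp(z^rb).$$

We shall have $a^2=b^3=0$, so the exponentials are defined and are additive in their arguments. We have $A(c)\equiv1+ca+c^rb$ modulo $R_+^2$, which gives condition (2).

The product $P_N$ consists of the factors $\exp(z^mx)$, where $(m,x)$ runs through

$$(1,a),\ (r,b),\ (q,a),\ (qr,b),\ \dots.$$

Every $m$ is a power of $p$. So for $B=\exp(z^mx)$ we have $B\,\tau(B)^{-1}=\exp(-\varepsilon^mx)$. By (5.2.1), condition (3) holds provided that

$$\deg_z\operatorname{Ad}(P)x\le\mu m \tag{5.3.1}$$

for each factor, where $P$ is the product of the preceding factors.

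In case (a), let $R=\mathbb F_q\langle a,b\rangle/(a^2,b^2)$. The alternating words form a basis, so $R$ is infinite-dimensional. The exponents $m$ are the successive powers of $r$, and conjugation by $1+z^mx$ raises degrees by at most $2m$. So (5.3.1) holds with $\mu=2/(r-1)$.

In case (b), let $R$ be the subalgebra of $M_3(\mathbb F_q[T])$ generated by

$$a=TE_{31},\qquad b=E_{12}+E_{23}.$$

We give $T^lE_{ij}$ the degree $(2r+1)l+(j-i)r$. The algebra is infinite-dimensional because $ab^2=TE_{33}$. Conjugation by $\exp(z^ma)$ raises degrees by at most $2m$, and conjugation by $\exp(z^mb)$ by at most $4m$.

For a factor with $x=a$, the left-hand side of (5.3.1) is therefore at most $m(4r+2)/(q-1)$. This is at most $m/r$.

For a factor with $x=b$, the preceding exponents, read backwards, are $m/r$, $m/q$, $m/(qr)$, and so on. Since $aba=0$, we have

$$\operatorname{Ad}(\exp(wa))\,b=b+w[a,b].$$

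Also $\operatorname{Ad}(\exp(wb))$ fixes $b$. It sends $[a,b]$ to minus the $w$-derivative of $\operatorname{Ad}(\exp(wb))a$, and this derivative has degree at most $3$ in $w$. So (5.3.1) holds with

$$\mu=\frac1r+\frac3q+\Bigl(\frac2r+\frac4q\Bigr)\Bigl(\frac1q+\frac1{q^2}+\cdots\Bigr).$$

In both cases $1+\mu=\lambda^+$.

**(5.4) Case (c).** Let $a$ and $b$ be non-commuting variables over $\mathbb F_p$, of degrees $1$ and $2$, and put $\theta=a+bz$. Define $A_j$ and $B_j$ for $j\le28$, and $\eta_j$ for $j\le3$, by $A_0=B_0=1$, $\eta_0=b$ and

$$\begin{aligned}(j+1)A_{j+1}&=aA_j+bA_{j-1},\\ (j+1)B_{j+1}&=-B_ja-B_{j-1}b,\\ (j+1)\eta_{j+1}&=[a,\eta_j]+[b,\eta_{j-1}].\end{aligned}$$

Terms with a negative index are zero. Let $R$ be the quotient of $\mathbb F_p\langle a,b\rangle$ by the six homogeneous elements

$$[a,\eta_3]+[b,\eta_2],\quad[b,\eta_3],\quad aA_{28}+bA_{27},\quad bA_{28},\quad B_{28}a+B_{27}b,\quad B_{28}b.$$

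Their degrees are $6,7,29,30,29,30$.

*Condition (1).* By Golod and Shafarevich, the Hilbert series $H$ of $R$ satisfies the coefficientwise inequality

$$H(X)\,\bigl(1-X-X^2+X^6+X^7+2X^{29}+2X^{30}\bigr)\ge1.$$

At $X=3/4$ the second factor equals

$$-\frac{17}{16384}+\frac72\Bigl(\frac34\Bigr)^{29}<-0.00103+0.00084<0.$$

So $H$ is not a polynomial, and $R$ is infinite-dimensional.

*Condition (2).* Put $A=\sum A_jz^j$, $B=\sum B_jz^j$ and $\eta=\sum\eta_jz^j$. We have $A(c)\equiv1+ca+\frac12c^2b$ modulo $R_+^2$, which gives (2).

*Condition (3).* The relations have been chosen so that, in $R[z]$,

$$A'=\theta A,\qquad B'=-B\theta,\qquad\eta'=[\theta,\eta].$$

Hence $BA$ and $B\eta A$ have derivative zero. Their degrees are at most $59<p$, so they are constant. Thus $B=A^{-1}$ and $\operatorname{Ad}(A)b=\eta$. Conjugation by $A$ raises degrees by at most $56$, while $\operatorname{Ad}(A)b^m=\eta^m$ has degree at most $3m$.

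Write $A\,\tau(A)^{-1}=\sum_{m=0}^{28}\Lambda_m(z)\varepsilon^m$. Differentiating with respect to $\varepsilon$ gives

$$(m+1)\Lambda_{m+1}=-\Lambda_m(a+bz)-\Lambda_{m-1}b.$$

So $\Lambda_m$ is $(-b)^mz^m/m!$ plus terms of degree less than $m$. Put $\mu=\lambda^+-1$. By (5.2.1) it suffices to prove that

$$\deg_z\operatorname{Ad}(P_N)\,\Lambda_m(z^{p^N})\le\mu\,mp^N\qquad\text{for } m\ge1,\ N\ge0.$$

This is clear for $N=0$. For $N\ge1$ we have $P_N=P_{N-1}\,A(z^{p^{N-1}})$. So the leading term of $\Lambda_m$ contributes a degree of at most

$$mp^N+3mp^{N-1}+\frac{56\,p^{N-1}}{p-1}\le\mu\,mp^N.$$

The other terms contribute a degree of at most

$$(m-1)p^N+\frac{56\,p^N}{p-1}\le mp^N.$$

This proves (3). We have obtained the following result.

**(5.5) Theorem:** *In each of the cases (a), (b) and (c), the field $\mathbb F_q((t))$ has an infinite totally ramified Galois pro-$p$ extension of depth at most $\lambda^+$ that is Galois over $\mathbb F_q((t^{q-1}))$.*

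Together with (4.4), this proves Theorem 3.

## 6 Arbitrary local fields

**(6.1) Proof of Theorems 1 and 2.** By (1.2) we have to show that

$$\frac{\lambda^-}{q-1}\le\nu(K)\le\frac{\lambda^+}{q-1}. \tag{6.1.1}$$

Suppose first that $K$ has characteristic $p$. Let $L/K$ be an infinite totally ramified Galois extension, with maximal tame subextension $K'$. Then $K'\cong\mathbb F_q((t))$, and $L/K'$ is an infinite pro-$p$ extension. By (1.3.1) and (4.4),

$$(q-1)\,u(L/K)\ge u(L/K')\ge\lambda^-.$$

For the upper bound, identify $K$ with $\mathbb F_q((t^{q-1}))$. The extension given by (5.5) is totally ramified and Galois over $K$. By (1.3.1) its depth over $K$ is at most $\lambda^+/(q-1)$.

Both bounds in (6.1.1) are less than $1$. By (1) of (1.4), the totally ramified Galois extensions of depth less than $1$ correspond, with the same groups and the same depths, for any two local fields with residue field $\mathbb F_q$. So (6.1.1) also holds in characteristic $0$.

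This proves Theorem 2. In case (a) both bounds equal

$$\frac{r+1}{(r-1)(r^2-1)}=\frac1{(r-1)^2},$$

which proves Theorem 1. ∎

**(6.2) Remark:** In the situation of Theorem 1, the proof shows that the infimum $\nu(K)$ is attained. For $q=p$, the lower bound in (6.1.1) holds for all $p\ge5$, by the last assertion of (4.4).

## References

[1] V. Abrashkin: *Ramification filtration of the Galois group of a local field*, Proc. St. Petersburg Math. Soc. III, Amer. Math. Soc. Transl. Ser. 2, **166** (1995), 35–100.

[2] A. Bassa, P. Beelen, A. Garcia, H. Stichtenoth: *Towers of function fields over non-prime finite fields*, Mosc. Math. J. **15** (2015), 1–29.

[3] P. Deligne: *Les corps locaux de caractéristique $p$, limites de corps locaux de caractéristique $0$*, in: Représentations des groupes réductifs sur un corps local, Hermann, Paris, 1984, pp. 119–157.

[4] J. Dixon, M. du Sautoy, A. Mann, D. Segal: *Analytic pro-$p$ groups*, 2nd ed., Cambridge Univ. Press, 1999.

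[5] V. Drinfeld: *Elliptic modules II*, Math. USSR Sbornik **31** (1977), 159–170.

[6] V. Drinfeld, S. Vlăduţ: *Number of points of an algebraic curve*, Funct. Anal. Appl. **17** (1983), 53–54.

[7] E. Golod, I. Shafarevich: *On the class field tower*, Izv. Akad. Nauk SSSR Ser. Mat. **28** (1964), 261–272.

[8] F. Hajir, C. Maire: *Extensions of number fields with wild ramification of bounded depth*, Int. Math. Res. Not. (2002), no. 13, 667–696.

[9] Y. Ihara: *Some remarks on the number of rational points of algebraic curves over finite fields*, J. Fac. Sci. Univ. Tokyo **28** (1981), 721–724.

[10] N. Katz: *Local-to-global extensions of representations of fundamental groups*, Ann. Inst. Fourier **36** (1986), 69–106.

[11] K. Kedlaya: *Local monodromy of $p$-adic differential equations: an overview*, Int. J. Number Theory **1** (2005), 109–154.

[12] S. Lang: *Algebraic groups over finite fields*, Amer. J. Math. **78** (1956), 555–563.

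[13] M. Lazard: *Groupes analytiques $p$-adiques*, Publ. Math. de l'IHES **26** (1965).

[14] S. Levendorskiĭ: *On generators and defining relations of Yangians*, J. Geom. Phys. **12** (1993), 1–11.

[15] J. Martinet: *Tours de corps de classes et estimations de discriminants*, Invent. Math. **44** (1978), 65–73.

[16] S. Sen: *Ramification in $p$-adic Lie extensions*, Invent. Math. **17** (1972), 44–50.

[17] J.-P. Serre: *Local fields*, Graduate Texts in Math. **67**, Springer-Verlag, New York, 1979.

[18] Y. Taguchi: *Ramifications arising from Drinfeld modules*, in: The arithmetic of function fields, de Gruyter, Berlin, 1992, pp. 171–187.

[19] J.-P. Wintenberger: *Le corps des normes de certaines extensions infinies de corps locaux; applications*, Ann. scient. Éc. Norm. Sup. (4) **16** (1983), 59–89.
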